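\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bN}{\beta{\mathbb N}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\id}{{\rm id}}
\newcommand{\tp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Ordered abelian groups and finite semigroups of ultrafilters]{Ordered abelian groups and\\ finite semigroups of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite semigroups with zero, and more generally which finite semigroups with exactly one
minimal left ideal, embed in $(\bN,+)$. They are the semigroups that act faithfully by order preserving endomorphisms
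on a linearly ordered abelian group. The criterion is decidable, and it describes all finite commutative and all
finite nilpotent subsemigroups of $\bN$. The embeddings come from a construction, in ZFC, of order indiscernible
families of ultrafilters. We also obtain ultrafilters $p,q$ with $p+p+q=q\not=p+q$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the problem of determining the finite subsemigroups of $\bN$, the additive semigroup of
ultrafilters on the positive integers. We solve the problem for semigroups with exactly one minimal left ideal. This class
contains all finite semigroups with zero, in particular the nilpotent ones, as well as all finite commutative and all
finite R-trivial semigroups. No assumptions beyond ZFC are used.

Section~\ref{S:dyn} is dynamical. We consider families of points of the shift space indexed by the $k$-element subsets
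of a linear order. In Theorem~\ref{T:dyn}, we construct a collection of such families on which every increasing change of indices is
carried out by an ultrafilter, and which is rich enough that every other family can be deformed into one of its members.
The proof uses groups built from a minimal idempotent to produce equivariant families.

In Section~\ref{S:ult}, we turn this collection into ultrafilters $w_A$, one for each non-empty finite set $A\subseteq\N$.
Theorem~\ref{T:ult} associates with each function $\varphi\colon\{1,\dots,n\}\to\N$ an ultrafilter $z_\varphi$ such that
$z_\varphi+w_A$ is equal to $w_{\varphi(A)}$, up to a summand on the right. That summand depends only on the order pattern of
$\varphi$ on $A$, and it is absent when $\varphi$ is strictly increasing on $A$.

In Section~\ref{S:fin}, we apply these identities to finite semigroups. Call a semigroup {\bf order representable} if it acts
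faithfully on a linearly ordered abelian group by endomorphisms that preserve $\leq$. The following statement is a part of
Theorem~\ref{T:main}.

\smallskip
\noindent{\em A finite semigroup with exactly one minimal left ideal embeds in $\bN$ if and only if it is order representable.}
\smallskip

\noindent The theorem also gives an equivalent condition that can be checked from the multiplication table. It follows, for
example, that all finitely generated free nilpotent semigroups embed in $\bN$, that a certain commutative nilpotent semigroup
with five elements does not, and that a finite band with a left zero embeds precisely when its principal left ideals form a chain.
Each embedding yields a finite sums theorem in which the color of a sum is controlled by a product computed in the semigroup.

We do not characterize the finite subsemigroups of $\bN$ with several minimal left ideals. In that direction, we prove that
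the direct product of a finite order representable semigroup and a finite rectangular band always embeds.

Let us place these results among the earlier ones; see \cite{HS} and \cite{HS2} for the history of the problem.
Zelenyuk \cite{Z1} proved that finite subgroups of $\bN$ are trivial. Hindman, Strauss, and Zelenyuk \cite{HSZ} embedded large
rectangular bands, and certain chains of them, in $\bN$. The three-element bands that embed were listed by Ye.~Zelenyuk and
Yu.~Zelenyuk \cite{ZZ1}. It was a long-standing question whether $\bN$ has any finite subsemigroup that is not a band.
Zelenyuk answered it by embedding the two-element null semigroup \cite{Z2}, and he went on to embed all finite cyclic semigroups
of period one \cite{Z3} and further families \cite{Z4}. Direct products of finite null semigroups and rectangular bands were embedded in
\cite{ZZ2}. Cyclic semigroups of period one and null semigroups are the simplest free nilpotent semigroups, so the finite
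semigroups of \cite{Z2}, \cite{Z3}, and \cite{ZZ2} just named are covered by our results. To our knowledge, no criterion of embeddability was
previously known for commutative or for nilpotent semigroups.

Three classical ideas enter the construction, in addition to the theory of minimal idempotents. Our families are
dynamical analogues of the order indiscernibles of Ehrenfeucht and Mostowski \cite{EM}. The device of using up a large independent
family, a little at a time, during a recursion of length continuum is due to Kunen \cite{Ku}. Lemma~\ref{L:supp} provides supports of the kind
familiar from permutation models of set theory.

\section{Indiscernible families in dynamical systems}\label{S:dyn}

Finite semigroups play no role in this section. We state its main result, Theorem~\ref{T:dyn}, in Section~\ref{Su:thm}.
The central step of the proof is Proposition~\ref{P:hom}, which finds an equivariant family in each closed invariant set of families.

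\subsection{Systems and minimal idempotents}

Put $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We use the addition on $\bN$ for which $p\mapsto p+q$ is continuous for each $q$.

A {\bf system} is a non-empty compact zero-dimensional Hausdorff space $X$ with a continuous map $\sigma\colon X\to X$. For
$p\in\bN$ and $\xi\in X$, let $p\xi=p\hbox{-}\lim_n\sigma^n\xi$. Then $(p+q)\xi=p(q\xi)$, and the map $p\mapsto p\xi$ is continuous.
A {\bf subsystem} is a non-empty closed $\sigma$-invariant set. Subsystems are invariant under $\bN$, and each set $\bN\,\xi$ is a subsystem.
Products of systems carry the coordinatewise map. The space $\bN$ is a system with $\sigma(q)=1+q$, and $p$ acts on it by $q\mapsto p+q$.

Let $Z=\{0,1\}^{\N\cup\{0\}}$ with the left shift. By considering characteristic functions of sets, we see that
\begin{equation}\label{E:sep}
\hbox{if }p\xi=q\xi\hbox{ for all }\xi\in Z,\hbox{ then }p=q.
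\end{equation}

We need the following standard facts; see \cite[Chapter 2]{HS}. Each compact subsemigroup $U$ of $\bN$ has a minimal idempotent $e$.
This idempotent is also minimal in each compact subsemigroup of $U$ that contains it. The left ideal $U+e$ is minimal, so
\begin{equation}\label{E:min}
\hbox{for each }z\in U,\hbox{ there is }z'\in U\hbox{ with }z'+z+e=e.
\end{equation}

\subsection{Families and the theorem on them}\label{Su:thm}

Let $L$ be a linear order, and let $[L]^k$ be the set of its $k$-element subsets. ``Increasing'' will always mean strictly increasing.
A {\bf $k$-family} on $L$ is a function $x\colon[L]^k\to Z$. For $B\subseteq L$, we write $x\res B$ for the restriction of $x$ to $[B]^k$.
If $|B|=n$, then
\[
x\tp{B}
\]
is the family on $[n]$ obtained from $x\res B$ by identifying $B$ with $[n]$ in the increasing way. It is a point of a finite power
of $Z$. For a set $\cx$ of families, possibly with different $k$, let $\cx\tp{B}=(x\tp{B})_{x\in\cx}$. We abbreviate $\tp{[n]}$ to $\tp{n}$.

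We say that $z\in\bN$ {\bf realizes} a function $f\colon L\to L$ on a $k$-family $x$ if
\[
z\,x(A)=x(f(A))\;\hbox{ for each }A\in[L]^k\hbox{ on which }f\hbox{ is increasing.}
\]
It realizes $f$ on $\cx$ if it does so on each member of $\cx$. If $z$ realizes $f$ and $t$ realizes an increasing function $g$, then
$z+t$ realizes $fg$.

\begin{theorem}\label{T:dyn}
There is a set $\cx$ of families on $\N$ with the following properties.
\begin{enumerate}
\item[(i)] $\cx$ contains an injective $1$-family.
\item[(ii)] Each function $f\colon\N\to\N$ is realized on $\cx$ by some ultrafilter.
\item[(iii)] For each $k\geq1$ and each $k$-family $u$ on $\N$, there is a $k$-family $x\in\cx$ such that, for each $n$, the point
$(\cx\tp{n},x\tp{n})$ lies in the smallest subsystem containing all the points $(\cx\tp{B},u\tp{B})$ with $B\in[\N]^n$.
\end{enumerate}
\end{theorem}

The members of $\cx$ will be constructed one at a time, on linear orders much larger than $\N$. Each step
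costs a part of the order, so we begin with a long decreasing sequence of orders.

\subsection{A tower of linear orders}

Let $\cc$ be the cardinality of the continuum, and let $\theta$ be the ordinal product $\omega_1\cdot\cc$. Fix an ordered field $\Gamma$ of
cardinality $\cc$ with a strictly decreasing sequence $(\gamma_\alpha)_{\alpha<\theta}$ of positive elements. Such a field is obtained from
$\mathbb Q$ by successively adjoining infinitesimals. Let
\[
L_\alpha
\]
be the vector space of functions $\Gamma\to{\mathbb R}$ whose support is a finite subset of $(-\gamma_\alpha,\gamma_\alpha)$. A non-zero function
is declared positive if its value at the largest point of its support is positive. The linear orders $L_\alpha$ decrease with $\alpha$
and have cardinality $\cc$. We identify $\mathbb R$ with the space of functions supported in $\{0\}$, so that $\N\cup\{0\}\subseteq L_\alpha$ for all $\alpha$.
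Let $G_\alpha$ be the group of all automorphisms of the order $L_\alpha$. Sets of functions from $L_\alpha$ to itself carry the topology of
pointwise convergence, with $L_\alpha$ discrete.

Given $\alpha$, write $a\in L_0$ as $a^++a^0+a^-$, with the summands supported in $[\gamma_\alpha,\gamma_0)$,
$(-\gamma_\alpha,\gamma_\alpha)$, and $(-\gamma_0,-\gamma_\alpha]$, respectively. We extend each $f\colon L_\alpha\to L_\alpha$ to $L_0$ by
\begin{equation}\label{E:ext}
f(a)=\begin{cases}f(a^0)+a^-,&\hbox{if }a^+=0;\\ a,&\hbox{if }a^+\not=0.\end{cases}
\end{equation}
This operation respects composition and takes automorphisms to automorphisms. If $\alpha\leq\beta$, then the extension of a
function $L_\beta\to L_\beta$ maps $L_\alpha$ to itself and is equal to the extension of its own restriction to $L_\alpha$. In this way, $G_\beta$ becomes a
topological subgroup of $G_\alpha$.

\begin{lemma}\label{L:ord}
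\begin{enumerate}
\item[(i)] Each increasing map from a finite subset of $L_\alpha$ to $L_\alpha$ extends to an element of $G_\alpha$.
\item[(ii)] Each non-degenerate interval of $L_\alpha$ has a non-degenerate subinterval disjoint from a given countable set.
\end{enumerate}
\end{lemma}

\begin{proof} (i) Translations are automorphisms, so it suffices to show that all the intervals $[0,a]$ with $a>0$ are isomorphic.
Let $\gamma$ be the largest point of the support of $a$, and let $H_\gamma$ consist of the elements of $L_\alpha$ supported in $(-\gamma_\alpha,\gamma)$.
The map $(\lambda,h)\mapsto\lambda a+h$ is an isomorphism from the lexicographic product ${\mathbb R}\times H_\gamma$ onto a convex subgroup of $L_\alpha$,
and it takes $(1,0)$ to $a$. The ordered groups $H_\gamma$ are isomorphic to each other, since any two non-empty open intervals with endpoints in an ordered field
are order isomorphic.

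(ii) Given $a<b$, choose $\epsilon>0$ all of whose multiples are smaller than $b-a$. The intervals of length $\epsilon$ starting at the points
$a+\lambda(b-a)$, for real $\lambda\in(0,1)$, are pairwise disjoint and included in $[a,b]$.
\end{proof}

Fix pairwise distinct points $y_a\in Z$, for $a\in L_0$, such that
\begin{equation}\label{E:free}
\hbox{for each }f\colon L_0\to L_0,\hbox{ there is }z\in\bN\hbox{ with }zy_a=y_{f(a)}\hbox{ for all }a\in L_0.
\end{equation}
To find them, identify the set $L_0$ with $\{0,1\}^\N$, and list all pairs $(j,\psi)$ with $j\in\N$ and $\psi\colon\{0,1\}^j\to\{0,1\}^j$.
Let $y_a$ be the concatenation, along this list, of the words $\psi(a\res j)$. Given $f$, finitely many indices $a$, and a large enough $j$, a single power of the shift
makes each of these $y_a$ agree with $y_{f(a)}$ in the first $j$ places. So \eqref{E:free} holds by compactness.

\smallskip
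{\em For the rest of Section~\ref{S:dyn}, $e$ is a fixed minimal idempotent of the compact semigroup
$\{z\in\bN\colon zy_a=y_a\hbox{ for all }a\in L_0\}$.}

\subsection{Frames and homogeneous families}

Multiply pairs in $\bN\times G_\alpha$ by $(z,g)(z',g')=(z+z',gg')$. We say that $(z,g)$ {\bf lies over} $g$.
A {\bf frame of level $\alpha$} is a closed subsemigroup $T$ of $\bN\times G_\alpha$ that has an element over each $g\in G_\alpha$, and for which
$e$ is a minimal idempotent of
\[
T_\id=\{z\colon(z,\id)\in T\}.
\]
For $\beta\geq\alpha$, the set $T\res\beta=T\cap(\bN\times G_\beta)$ is a frame of level $\beta$. By \eqref{E:min}, each element of the monoid
\[
T^\circ=\{(e+z+e,g)\colon(z,g)\in T\}
\]
has a left inverse. Thus, $T^\circ$ is a group.

A pair $t=(z,g)$ takes a family $u$ on a set $B\subseteq L_\alpha$ to the family $tu$ on $g(B)$ given by
\[
(tu)(g(A))=z\,u(A).
\]
We call $u$ {\bf $e$-fixed} if $(e,\id)u=u$. The group $T^\circ$ acts on $e$-fixed families. If an element of $T$ takes one $e$-fixed
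family to another, then so does an element of $T^\circ$ lying over the same automorphism.
A family $u$ on $L_\alpha$ is {\bf $T$-homogeneous} if it is $e$-fixed and its stabilizer $\{t\in T\colon tu=u\}$ has an element over each $g\in G_\alpha$.
In this case, the stabilizer is a frame, and $u\res L_\beta$ is $(T\res\beta)$-homogeneous for all $\beta\geq\alpha$.

We will use compactness in the following form. Let $g\in G_\alpha$, and let $\Phi$ be a set of equations $z\xi=\eta$ in the unknown $z$.
Suppose that, for each finite $\Phi_0\subseteq\Phi$ and each finite $B\subseteq L_\alpha$, there is $(z,h)\in T$ such that $z$ solves $\Phi_0$ and $h$ agrees with $g$ on $B$.
Then there is $(z,g)\in T$ such that $z$ solves $\Phi$.

\begin{lemma}\label{L:supp}
Let $T$ be a frame of level $\alpha$, and let $\xi$ be a point of a metrizable system with $e\xi=\xi$. There is a countable set
$\Delta\subseteq L_\alpha$ such that, for each $g\in G_\alpha$ fixing $\Delta$ pointwise, there is $(z,g)\in T^\circ$ with $z\xi=\xi$.
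\end{lemma}

\begin{proof} Write the compact set $T_\id\,\xi$ as an intersection of open sets $O_j$, $j\in\N$. For each $j$, there is a finite set $\Delta_j$
such that $z\xi\in O_j$ whenever $(z,g)\in T$ and $g$ fixes $\Delta_j$ pointwise. Otherwise, a limit of counterexamples would give $z\in T_\id$ with $z\xi\not\in O_j$.

Put $\Delta=\bigcup_j\Delta_j$. If $g$ fixes $\Delta$ pointwise and $(z,g)\in T$, then $z\xi=z_1\xi$ for some $z_1\in T_\id$. By \eqref{E:min}, there is
$z'\in T_\id$ with $z'z_1\xi=\xi$. The pair $(e+z'+z+e,g)$ is as required.
\end{proof}

\begin{proposition}\label{P:hom}
Let $T$ be a frame of level $\alpha$, let $k\geq0$, and let $P$ be a non-empty closed $T$-invariant set of $k$-families on $L_\alpha$. There are
$\beta\in[\alpha,\alpha+\omega_1)$ and $u\in P$ such that $u\res L_\beta$ is $(T\res\beta)$-homogeneous.
\end{proposition}

\begin{proof} We use induction on $k$. If $k=0$, a family is a point of $Z$. Take an $e$-fixed $\xi\in P$, and let $\Delta$ be given by Lemma~\ref{L:supp}.
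By \eqref{E:ext}, there is an interval $[-c,c]$ of $L_\alpha$ outside of which all elements of $G_{\alpha+1}$ are the identity. By Lemma~\ref{L:ord}, there is $g\in G_\alpha$
with $g^{-1}([-c,c])\cap\Delta=\emptyset$. Let $t\in T^\circ$ lie over $g$. For $h\in G_{\alpha+1}$, the automorphism $g^{-1}hg$ fixes $\Delta$ pointwise, so
some $s\in T^\circ$ over it fixes $\xi$. Then $tst^{-1}$ lies over $h$ and fixes $t\xi$. Thus, we can take $u=t\xi$ and $\beta=\alpha+1$.

Let $k\geq1$, and assume the proposition for $k-1$. By a {\em pair} we mean a frame $T'$ of some level $\beta\in[\alpha,\alpha+\omega_1)$ together with a non-empty closed
$T'$-invariant set $P'$ of $k$-families on $L_\beta$. For $B\subseteq L_\beta$, put $P'(B)=\{u\res B\colon u\in P'\}$. A pair $(T'',P'')$ is {\em below} $(T',P')$ if
its level $\delta$ is at least $\beta$, $T''\subseteq T'$, and $P''\subseteq P'(L_\delta)$. The pair $(T',P')$ is {\em stable} if $P''(B)=P'(B)$ for all pairs $(T'',P'')$ below it and
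all finite $B\subseteq\N\cup\{0\}$. Each pair below a stable pair is stable.

A countable decreasing chain of pairs has a lower bound: restrict the pairs to the supremum of their levels and intersect them.
If no pair below $(T,P)$ were stable, we could therefore build a decreasing chain of length $\omega_1$ in which, at each step, one of the countably many sets $P'(B)$
strictly decreases. This is impossible, since these sets are closed subsets of compact metrizable spaces. So it suffices to prove the proposition for stable pairs.

A {\em configuration of size $n$} for a pair $(T,P)$ is an $n$-element set $B$ together with an $e$-fixed element of $P(B)$.

\smallskip
\noindent{\bf Claim.} {\em If $(T,P)$ is stable, then $T^\circ$ acts transitively on the configurations of size $n$.}
\smallskip

The claim implies that each $e$-fixed $u\in P$ is $T$-homogeneous. Indeed, given an automorphism $g$ and a finite set $B$, some $(z,h)\in T$ takes $u\res B$ to $u\res g(B)$.
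Since $g$ and $h$ are increasing, they agree on $B$. By compactness, an element of $T$ over $g$ fixes $u$.

We prove the claim by induction on $n$, for all stable pairs at once. The case $n=0$ is trivial. Assume the claim for $n$, and let $(T,P)$ be a stable pair, whose
level we again call $\alpha$. For a $k$-family $u$ and a point $c$, the {\em link} $u_c$ is the $(k-1)$-family on the points above $c$ given by $u_c(A)=u(\{c\}\cup A)$.

\smallskip
{\em Step 1: a homogeneous link.}
Let $b\in L_\alpha$ be negative with support $\{\gamma_{\alpha+1}\}$. Then $b$ lies below $L_{\alpha+1}$, and $G_{\alpha+1}$ fixes all points $\leq b$.
The set $\{u_b\res L_{\alpha+1}\colon u\in P\}$ is closed and invariant under $T\res(\alpha+1)$. By the proposition for $k-1$, there are $\beta\in(\alpha,\alpha+\omega_1)$ and
a $(T\res\beta)$-homogeneous $(k-1)$-family $v$ on $L_\beta$ such that
\[
P'=\{u\res L_\beta\colon u\in P\hbox{ and }u_b\res L_\beta=v\}
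\]
is non-empty. Let $T'$ be the stabilizer of $v$ in $T\res\beta$. Then $(T',P')$ is a pair below $(T,P)$. So it is stable, and $P'([m])=P([m])$ for all $m$.

Call a configuration $y$ on $\{b\}\cup[m]$ {\em standard} if $y_b=v\res[m]$. We have the following two facts.
\begin{enumerate}
\item[(a)] Each configuration on $[m]$ extends to a standard configuration.
\item[(b)] Any two standard configurations of size $n+1$ are in the same $T^\circ$-orbit.
\end{enumerate}
For (a), use $P'([m])=P([m])$ to find an extension with link $v\res[m]$, and apply $e$ to it. For (b), the claim for $n$ gives an element of $(T')^\circ$ that takes the
restriction to $[n]$ of one configuration to that of the other. This element fixes $b$ and $v$.

It remains to show that the orbit of each configuration of size $n+1$ contains a standard configuration.

\smallskip
{\em Step 2: moving the link from $b$ to $0$.}
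Apply Lemma~\ref{L:supp} to $T$ and $v\res\N$, viewed as a point of a countable power of $Z$. Let $J=[c_1,c_2]$, with $c_1<c_2<b$, be an interval of $L_\alpha$ disjoint from the
resulting countable set. We check that
\begin{enumerate}
\item[(c)] if $g_0\in G_\alpha$ is the identity outside of $J$, then some element of $T^\circ$ over $g_0$ fixes $v$.
\end{enumerate}
By the choice of $J$, some $s_0\in T^\circ$ over $g_0$ fixes $v\res\N$. Given a finite set $B\subseteq L_\beta$, take $s\in(T')^\circ$ over an element of $G_\beta$ that maps $B$ into $\N$.
Elements of $G_\beta$ fix $J$ pointwise, so they commute with $g_0$. Therefore, $s^{-1}s_0s$ lies over $g_0$ and fixes $v\res B$. Now (c) follows by compactness.

Put $\delta=\beta+1$. Let $d,d'\in L_\beta$ be positive with supports $\{-\gamma_\delta\}$ and $\{\gamma_\delta\}$, respectively. All positive elements of $L_\delta$ lie between $d$ and $d'$.
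By Lemma~\ref{L:ord}(i), there is $g\in G_\alpha$ such that
\[
g(J)=[-d',-d],\quad g(b)=0,\quad\hbox{and}\quad g(a)=a\hbox{ for }a\geq d.
\]
Fix $t\in T^\circ$ over $g$, and let $v^*$ be the restriction of $tv$ to the positive part of $L_\delta$. We check that
\begin{enumerate}
\item[(d)] if $h\in G_\delta$ and $h(0)=0$, then some element of $T^\circ$ over $h$ fixes $v^*$.
\end{enumerate}
Write $h=h_-h_+$, where $h_-\in G_\delta$ moves only negative points of $L_\delta$, and $h_+\in G_\delta$ moves only positive ones. By \eqref{E:ext}, these maps are the identity outside of
$[-d',-d]$ and $[d,d']$, respectively. Hence, $g^{-1}hg=(g^{-1}h_-g)h_+$, and $g^{-1}h_-g$ is the identity outside of $J$. By (c) and homogeneity of $v$, some $s\in T^\circ$ over
$g^{-1}hg$ fixes $v$. Then $tst^{-1}$ lies over $h$ and fixes $tv$, so it fixes $v^*$.

\smallskip
{\em Step 3: prescribing all links.}
For $c\in L_\delta$, let
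\[
K_c=\{(z,h)v^*\colon(z,h)\in T\res\delta\hbox{ and }h(0)=c\}.
\]
By (d), we get the same set if we use only one fixed $h$ with $h(0)=c$. In particular, $K_c$ is compact, and each element of $K_0$ is of the form $(z,\id)v^*$ with $z\in T_\id$.
It follows that
\[
P''=\{u\in P(L_\delta)\colon u_c\in K_c\hbox{ for all }c\in L_\delta\}
\]
is closed. It is clearly invariant under $T\res\delta$. We show that it is non-empty.

For a finite set $B\subseteq L_\delta$, call $y\in P(B)$ {\em good} if, for each $c\in B$, the link $y_c$ is a restriction of an element of $K_c$. Being good is a closed condition, and it is
preserved by restrictions and by the action of $T\res\delta$. So, by compactness and Lemma~\ref{L:ord}(i), it is enough to find good elements on sets of each finite size.
This is trivial for size $0$. Suppose that $y\in P([m])$ is good. After applying $e$, we can assume that $y$ is $e$-fixed. Since $g$ fixes $\N$ pointwise, $t^{-1}y$ is a configuration on $[m]$.
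By (a), it extends to a standard configuration $y'$. Then $ty'$ is an element of $P(\{0\}\cup[m])$ that extends $y$, and its link at $0$ is a restriction of $v^*\in K_0$. Thus, $ty'$ is good.

We conclude that $(T\res\delta,P'')$ is a pair below $(T,P)$. Let $y$ be a configuration of size $n+1$. After applying an element of $T^\circ$, we can assume that it is defined on $\{0\}\cup[n]$.
By stability, $y\in P''(\{0\}\cup[n])$. So $y_0$ is a restriction of $sv^*$ for some $s\in T$ over the identity. As $y$ and $v^*$ are $e$-fixed, we can take $s\in T^\circ$.
Then $t^{-1}s^{-1}y$ is standard. Together with (b), this proves the claim for $n+1$.
\end{proof}

\subsection{Maps that are not increasing}

To pass from automorphisms to arbitrary functions, we use Ramsey's theorem. We identify a finite subset $A$ of a linear order $L$ with its increasing enumeration.
For $A=\{a_1<\cdots<a_k\}$, we then have the tuple $f\circ A=(f(a_1),\dots,f(a_k))$, which should be distinguished from the set $f(A)$.
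Let $L^{<\omega}$ be the set of non-empty finite tuples in $L$.

\begin{lemma}\label{L:ram}
Let $L$ be $\N$ or one of the orders $L_\alpha$. Let $x$ map the non-empty finite subsets of $L$ to a system $X$, and let $C\subseteq\bN\times L^L$ be a closed set that projects onto $L^L$.
Assume that each finite subset of $L$ is included in a finite set $B$ with the following property:
\begin{enumerate}
\item[($*$)] for each increasing map $B\to\N$, there are an extension $g\colon L\to L$ of it and $t\in\bN$ such that $t\,x(A)=x(g(A))$ for all non-empty $A\subseteq B$, and
$(z+t,fg)\in C$ for all $(z,f)\in C$.
\end{enumerate}
Then there is $u\colon L^{<\omega}\to X$ such that, for each $f\in L^L$, there is $(z,f)\in C$ with $z\,x(A)=u(f\circ A)$ for all $A$.
\end{lemma}

\begin{proof} Consider a triple $i=(\Sigma,m,{\mathcal P})$, where $\Sigma\subseteq L$ is finite and non-empty, $m\in\N$, and $\mathcal P$ is a finite clopen partition of $X$.
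Divide $\N$ into consecutive blocks $\{a(j,c)\colon c\in\Sigma\}$, $j\in\N$, each of size $|\Sigma|$. Take $(z^*,f^*)\in C$ with $f^*(a(j,c))=c$ for all $j$ and $c$.
By Ramsey's theorem, there are $j_1<\cdots<j_m$ such that, for $l_1<\cdots<l_k\leq m$, the cell of $\mathcal P$ containing
\[
z^*x\bigl(\{a(j_{l_1},c_1),\dots,a(j_{l_k},c_k)\}\bigr)
\]
depends only on $(c_1,\dots,c_k)\in\Sigma^k$. Let $u_i(c_1,\dots,c_k)$ be a point of this cell, and define $u_i$ arbitrarily on the rest of $L^{<\omega}$.

Suppose that $B=\{b_1<\cdots<b_n\}$ has property ($*$), $n\leq m$, and $f(B)\subseteq\Sigma$. Apply ($*$) to the map $b_l\mapsto a(j_l,f(b_l))$. The pair
$(z,f')=(z^*+t,f^*g)$ is in $C$, the function $f'$ agrees with $f$ on $B$, and $z\,x(A)$ is in the same cell as $u_i(f\circ A)$ for all non-empty $A\subseteq B$.

The triples $i$ form a directed set. Let $u$ be a cluster point of the net $(u_i)$. By the previous paragraph, for each $f$, each finite $B$, and each $\mathcal P$, there is $(z,f')\in C$ such that
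$f'$ agrees with $f$ on $B$ and $z\,x(A)$ is in the same cell of $\mathcal P$ as $u(f\circ A)$ for all non-empty $A\subseteq B$. The conclusion follows since $\bN$ is compact and $C$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dyn}]
List all $k$-families on $\N$, for all $k\geq1$, as $(u_\nu)_{\nu<\cc}$ so that each of them appears cofinally often. Put $\alpha(\nu)=\omega_1\cdot\nu$.
By recursion on $\nu<\cc$, we choose $e$-fixed families $x_\nu$ on $L_{\alpha(\nu+1)}$.

Let $\cx_\nu$ be the indexed collection consisting of the restrictions to $L_{\alpha(\nu)}$ of the $1$-family $\{a\}\mapsto y_a$ and of the families $x_\mu$ with $\mu<\nu$.
Let $C_\nu$ consist of the pairs $(z,f)$ such that $f\colon L_{\alpha(\nu)}\to L_{\alpha(\nu)}$, $z$ realizes $f$ on $\cx_\nu$, and $zy_a=y_{f(a)}$ for all $a\in L_0$, with $f$ extended by \eqref{E:ext}.
This set is closed. We maintain the condition
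\begin{equation}\label{E:ind}
\hbox{for each }f\colon L_{\alpha(\nu)}\to L_{\alpha(\nu)},\hbox{ there is }z\hbox{ with }(z,f)\in C_\nu.
\end{equation}
It holds for $\nu=0$ by \eqref{E:free}. It holds for limit $\nu$ by compactness, since any finitely many of the equations imposed on $z$ are already imposed at one earlier stage.

Assume \eqref{E:ind} for $\nu$. Then $T=C_\nu\cap(\bN\times G_{\alpha(\nu)})$ is a frame. For a family $u$ on $\N$, let $O^\nu_n(u)$ be the smallest subsystem containing the points
$(\cx_\nu\tp{B},u\tp{B})$ with $B\in[\N]^n$. Let $P$ be the set of families $x$ on $L_{\alpha(\nu)}$, of the same arity as $u_\nu$, such that
\[
(\cx_\nu\tp{B},x\tp{B})\in O^\nu_{|B|}(u_\nu)\;\hbox{ for all finite }B\subseteq L_{\alpha(\nu)}.
\]
This set is closed. It is $T$-invariant, since $z\,\cx_\nu\tp{B}=\cx_\nu\tp{g(B)}$ for $(z,g)\in T$. If $(z,g)\in T$ and $g([n])=B$, then each family extending $(z,g)(u_\nu\res[n])$
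satisfies the displayed condition for all subsets of $B$. So $P$ is non-empty by compactness. By Proposition~\ref{P:hom}, some element of $P$ has a
$(T\res\alpha(\nu+1))$-homogeneous restriction to $L_{\alpha(\nu+1)}$. Let $x_\nu$ be this restriction.

To verify \eqref{E:ind} for $\nu+1$, apply Lemma~\ref{L:ram} with $L=L_{\alpha(\nu+1)}$ and with $C$ consisting of the pairs $(z,f)$ such that $f\in L^L$ and, after extending $f$, we have $(z,f)\in C_\nu$.
For $x$, take $x_\nu$ extended by the constant zero sequence to sets of other sizes. Each finite set has property ($*$) by Lemma~\ref{L:ord}(i) and homogeneity of $x_\nu$.
Let $u$ be given by the lemma. Taking $f=\id$, we get $z_0\in T_\id$ with $z_0x_\nu(A)=u(A)$ for all $A$. By \eqref{E:min}, there is $z_0'\in T_\id$ with $z_0'u(A)=x_\nu(A)$ for all $A$.
Now, given $f$, let $(z,f)\in C$ be as in the lemma. If $f$ is increasing on $A$, then
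\[
(z_0'+z)x_\nu(A)=z_0'u(f(A))=x_\nu(f(A)).
\]
Thus, $(z_0'+z,f)\in C_{\nu+1}$, and the recursion is complete.

Let $\cx=\cx_\cc$ consist of the restrictions to $\N$ of $\{a\}\mapsto y_a$ and of all the $x_\nu$. Point (i) is clear, and (ii) follows from \eqref{E:ind} by compactness. For (iii), fix $u$.
Define $O^\cc_n(u)$ as above and, for $\nu\leq\cc$, put
\[
F^\nu_n=\{\eta\colon(\cx_\nu\tp{n},\eta)\in O^\nu_n(u)\}.
\]
For $\mu<\nu$, the system $O^\mu_n(u)$ is the projection of $O^\nu_n(u)$. It follows that the closed sets $F^\nu_n$ decrease with $\nu$ and that $F^\cc_n=\bigcap_{\nu<\cc}F^\nu_n$.
These sets lie in a compact metrizable space, and $\cc$ has uncountable cofinality. So, for all large enough $\nu<\cc$, we have $F^\nu_n=F^\cc_n$ for all $n$. Choose such a $\nu$ with $u_\nu=u$.
Then $x_\nu\tp{n}\in F^\nu_n=F^\cc_n$ for all $n$, which gives (iii).
\end{proof}

\section{Ultrafilters indexed by finite sets}\label{S:ult}

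We now express Theorem~\ref{T:dyn} as a list of identities in $\bN$. These identities are all that Section~\ref{S:fin} uses from the construction.

Let $\varphi$ be a function with values in $\N$ that is defined on a non-empty finite set $A\subseteq\N$. The {\bf pattern} of $\varphi$ on $A$ is the surjection
$\pi\colon[|A|]\to[|\varphi(A)|]$ obtained from $\varphi$ by enumerating $A$ and $\varphi(A)$ increasingly. So $\varphi\circ A=\varphi(A)\circ\pi$.

\begin{theorem}\label{T:ult}
There are ultrafilters $w_A$, for non-empty finite sets $A\subseteq\N$, ultrafilters $r_\pi$, for surjections $\pi\colon[k]\to[m]$, and ultrafilters $z_\varphi$, for functions $\varphi\colon[n]\to\N$, such that
\begin{enumerate}
\item[(i)] the ultrafilters $w_{\{a\}}$, $a\in\N$, are pairwise distinct;
\item[(ii)] $w_{[n]}+w_A=w_A$ for $A\subseteq[n]$;
\item[(iii)] if $\varphi\colon[n]\to\N$ has pattern $\pi$ on $A\subseteq[n]$, then
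\[
z_\varphi+w_A=\begin{cases}w_{\varphi(A)},&\hbox{if }\varphi\hbox{ is increasing on }A;\\ w_{\varphi(A)}+r_\pi,&\hbox{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

Fix $\cx$ as in Theorem~\ref{T:dyn}. We first produce the ultrafilters $w_A$.

\begin{lemma}\label{L:w}
For each $n\geq1$, there are ultrafilters $w_A$, $A\in[\N]^n$, such that
\begin{enumerate}
\item[(i)] $w_A\,\cx\tp{n}=\cx\tp{A}$;
\item[(ii)] for each $\xi\in Z$, the $n$-family $A\mapsto w_A\xi$ belongs to $\cx$.
\end{enumerate}
\end{lemma}

\begin{proof} By Theorem~\ref{T:dyn}(ii), for each $A\in[\N]^n$, there is $t_A\in\bN$ with $t_A\,\cx\tp{n}=\cx\tp{A}$. In particular,
$U=\{z\in\bN\colon z\,\cx\tp{n}=\cx\tp{n}\}$ is a non-empty compact semigroup. Let $w$ be a minimal idempotent of $U$, and put $w_A=t_A+w$. Then (i) holds.

Fix $\xi$, and let $x\in\cx$ be given by Theorem~\ref{T:dyn}(iii) for the family $A\mapsto w_A\xi$. All the points $(\cx\tp{A},w_A\xi)$ lie in the subsystem
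$\bN\,(\cx\tp{n},w\xi)$. So the point $(\cx\tp{n},x([n]))$ lies there as well, that is, $(z+w)\xi=x([n])$ for some $z\in U$. By \eqref{E:min}, there is $z'\in U$ with $z'+z+w=w$.
Since $x\in\cx$, the ultrafilter $z'$ fixes $x([n])$, and so $w\xi=x([n])$. Therefore, $w_A\xi=t_Ax([n])=x(A)$ for all $A$.
\end{proof}

From Lemma~\ref{L:w}(ii) and \eqref{E:sep}, we get, for sets $A,A'$ of the same size,
\begin{equation}\label{E:move}
\hbox{if }z\,\cx\tp{A}=\cx\tp{A'},\hbox{ then }z+w_A=w_{A'}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:ult}]
Point (i) follows from Lemma~\ref{L:w}(i) and Theorem~\ref{T:dyn}(i). Point (ii) follows from \eqref{E:move}, since $w_{[n]}$ fixes $\cx\tp{n}$, and therefore fixes $\cx\tp{A}$ for $A\subseteq[n]$.

To prove (iii), we work in the compact space of all functions $u\colon\N^{<\omega}\to\bN$. For $B\in[\N]^n$, let $u\tp{B}$ be the restriction of $u$ to $B^{<\omega}$, with $B$ identified with $[n]$.
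Let $O_n(u)$ be the smallest subsystem containing the points $(\cx\tp{B},u\tp{B})$ with $B\in[\N]^n$. Write $u'\preceq u$ if $(\cx\tp{n},u'\tp{n})\in O_n(u)$ for all $n$.
Call a set of functions {\em hereditary} if, together with each $u$, it contains all $u'\preceq u$.

For a surjection $\pi\colon[k]\to[m]$, a point $\xi\in Z$, and an $m$-family $x\in\cx$, let
\[
E(\pi,\xi,x)=\{u\colon u(A\circ\pi)\,\xi=x(A)\hbox{ for all }A\in[\N]^m\}.
\]
This set is closed. It is also hereditary. Indeed, the map $q\mapsto q\xi$ is continuous and commutes with $\sigma$, and $x\tp{n}$ is a coordinate of $\cx\tp{n}$. So the equations with $A\subseteq[n]$ form a closed invariant condition
on $(\cx\tp{n},u\tp{n})$. If $u\in E(\pi,\xi,x)$, then this condition holds at each of the points $(\cx\tp{B},u\tp{B})$, and therefore on $O_n(u)$.

Let $\mathcal A$ be the set of all $u$ such that
\begin{enumerate}
\item[(a)] $u(A)=w_A$ for each increasing tuple $A$;
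\item[(b)] for each $l$ and each $\varphi\colon[l]\to\N$, there is $z\in\bN$ with $z+w_A=u(\varphi\circ A)$ for all non-empty $A\subseteq[l]$.
\end{enumerate}
To see that $\mathcal A$ is non-empty, apply Lemma~\ref{L:ram} with $L=\N$, $x(A)=w_A$, and with $C$ consisting of the pairs $(z,f)$ such that $z$ realizes $f$ on $\cx$.
The sets $[n]$ have property ($*$) by Theorem~\ref{T:dyn}(ii) and \eqref{E:move}, since an increasing map $[n]\to\N$ extends to an increasing map $\N\to\N$.
The resulting $u$ satisfies (b), and taking $f=\id$ shows that it satisfies (a).

The set $\mathcal A$ is closed and hereditary. By Lemma~\ref{L:w}(ii) and \eqref{E:sep}, condition (a) defines an intersection of sets of the form $E(\id,\xi,x)$. For $\varphi\colon[l]\to[n]$,
condition (b) says that $(u(\varphi\circ A))_{A\subseteq[l]}$ lies in the subsystem $\bN\,(w_A)_{A\subseteq[l]}$. This is a closed invariant condition on $u\tp{n}$. If $u\in{\mathcal A}$, then
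each $u\tp{B}$ with $B\in[\N]^n$ satisfies it, by (b) for $B\circ\varphi$.

By Zorn's lemma, there is a minimal non-empty closed hereditary set ${\mathcal A}_0\subseteq{\mathcal A}$. Fix $u\in{\mathcal A}_0$, and put $r_\pi=u([m]\circ\pi)$ for each surjection $\pi\colon[k]\to[m]$.

Fix $\pi$ and $\xi\in Z$. Let $x\in\cx$ be given by Theorem~\ref{T:dyn}(iii) for the $m$-family $A\mapsto u(A\circ\pi)\,\xi$. For each $n$, the subsystem appearing there is the image of $O_n(u)$ under the natural map.
So there is $u'$ such that
\[
(\cx\tp{n},u'\tp{n})\in O_n(u)\;\hbox{ and }\;u'(A\circ\pi)\,\xi=x(A)\hbox{ for all $m$-element }A\subseteq[n].
\]
The sets of such $u'$ are compact, and they decrease with $n$, since restriction to $[n]$ maps $O_{n+1}(u)$ into $O_n(u)$. A function in their intersection belongs to ${\mathcal A}_0\cap E(\pi,\xi,x)$.
By minimality, ${\mathcal A}_0\subseteq E(\pi,\xi,x)$. Using Lemma~\ref{L:w}(i), we obtain
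\[
u(A\circ\pi)\,\xi=x(A)=w_A\,x([m])=(w_A+r_\pi)\,\xi.
\]
As $\xi$ was arbitrary, $u(A\circ\pi)=w_A+r_\pi$ for all $A\in[\N]^m$. Now (a) and (b) give (iii).
\end{proof}

Although $\bN$ has no non-trivial finite subgroups, its left translations can permute a finite set non-trivially.

\begin{corollary}\label{C:swap}
There is an infinite set $W\subseteq\bN$ such that each function $W\to W$ is the restriction of a left translation of $\bN$.
In particular, there are $p,q\in\bN$ with $p+p+q=q\not=p+q$.
\end{corollary}

\begin{proof} Take $W=\{w_{\{a\}}\colon a\in\N\}$, and use Theorem~\ref{T:dyn}(ii) and \eqref{E:move}.
\end{proof}

\section{Finite subsemigroups of $\bN$}\label{S:fin}

{\em Throughout this section, $S$ is a finite semigroup, and $S^1$ is $S$ with a new identity element adjoined.}

We state the characterization in Section~\ref{Su:char}. Sufficiency of its conditions is derived from Theorem~\ref{T:ult} in Section~\ref{Su:emb}.
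Necessity, which does not depend on the previous sections, is proved in Section~\ref{Su:nec}. We finish with examples and a Ramsey theorem.

\subsection{Metric chains and the characterization}\label{Su:char}

A {\bf metric chain} is a non-empty finite linear order $B$ with a metric $d$ such that
\[
d(a,c)=\max\bigl(d(a,b),d(b,c)\bigr)\;\hbox{ for }a\leq b\leq c.
\]
A map $s\colon B\to B$ is {\bf admissible} if it is non-decreasing and, for all $a,b,a',b'\in B$ with $sa\not=sb$,
\begin{equation}\label{E:adm}
d(a,b)\leq d(a',b')\Longleftrightarrow d(sa,sb)\leq d(sa',sb').
\end{equation}

\begin{theorem}\label{T:main}
Assume that $S$ has exactly one minimal left ideal. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $S$ embeds in $\bN$.
\item[(ii)] $S$ is order representable.
\item[(iii)] $S^1$ can be made into a metric chain on which left multiplication by each element of $S$ is admissible.
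\end{enumerate}
If these conditions hold, then $S\times R$ embeds in $\bN$ for each finite rectangular band $R$.
\end{theorem}

Only the relative order of the distances matters in (iii), so this condition can be decided by a finite search. The next lemma relates it to (ii).

\begin{lemma}\label{L:arch}
Let $B$ be a non-empty finite subset of a linearly ordered abelian group $V$. There is a metric making $B$ into a metric chain such that each order preserving endomorphism of $V$ that maps $B$ into $B$
is admissible on $B$.
\end{lemma}

\begin{proof} Write $v\trianglelefteq v'$ if $|v|\leq n|v'|$ for some $n\in\N$. This is a linear preorder on $V$. Choose non-negative integers $d(a,b)$, with $d(a,a)=0$, so that
$d(a,b)\leq d(a',b')$ precisely when $a-b\trianglelefteq a'-b'$. If $a\leq b\leq c$, then $c-a$ is $\trianglelefteq$-equivalent to the larger of $b-a$ and $c-b$. So $B$ is a metric chain.

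Let $s$ be an order preserving endomorphism. Clearly, $v\trianglelefteq v'$ implies $sv\trianglelefteq sv'$. If $v\trianglelefteq v'$ fails, then $2n|v'|\leq|v|$, and so $2n|sv'|\leq|sv|$, for all $n$.
In this case, $sv\trianglelefteq sv'$ forces $sv=0$.
\end{proof}

\subsection{Embeddings from metric chains}\label{Su:emb}

Fix ultrafilters as in Theorem~\ref{T:ult}.

\begin{proposition}\label{P:emb}
Let $S$ act by admissible maps on a metric chain $B$, whose underlying order is $[n]$. There are $p_s\in\bN$, for $s\in S$, such that
\begin{enumerate}
\item[(i)] $p_s+p_t=p_{st}$;
\item[(ii)] $p_s+w_{\{a\}}=w_{\{sa\}}$ for $a\in B$;
\item[(iii)] $z_\varphi+p_s=p_s$ whenever $\varphi$ extends the identity map of $B$.
\end{enumerate}
In particular, if the action is faithful, then $s\mapsto p_s$ is an embedding.
\end{proposition}

\begin{proof} Let $A\subseteq B$ have $k\geq1$ elements. A {\em gap} of $A$ is a pair of consecutive elements of $A$, and its length is the distance between them.
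List the gaps of $A$ from the shortest to the longest, with gaps of equal length listed from left to right. We {\em close} the gaps, that is, identify their endpoints, one at a time in this order.
The $j$-th step is a non-decreasing surjection
\[
\tau^A_j\colon[k-j+1]\to[k-j].
\]
We make two observations.
\begin{enumerate}
\item[(a)] While the gaps of $B$ are being closed in their order, the gaps of $A$ get closed in their own order, at most one at each step.
\item[(b)] For $s\in S$, the gaps of $A$ whose endpoints are identified by $s$ form an initial segment of the list for $A$. The map $s$ takes the rest of this list to the list for $sA$, preserving its order.
\end{enumerate}
To see (a), note that a gap of $A$ gets closed together with the last listed gap of $B$ lying within it. These two gaps have the same length, and passing from the one to the other preserves the left to right order.
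Point (b) follows from \eqref{E:adm} and from $s$ being non-decreasing.

For $s\in S$, put $l=|A|-|sA|$ and
\[
\rho(s,A)=r_{\tau^A_l}+\cdots+r_{\tau^A_1},
\]
where the empty sum is the integer $0$. By (b), we have $\tau^{sA}_j=\tau^A_{l+j}$. Therefore, for $s,t\in S$,
\begin{equation}\label{E:coc}
\rho(st,A)=\rho(s,tA)+\rho(t,A).
\end{equation}

Fix $s$, and put $m=|B|-|sB|$. By (b), the action of $s$ on $B$ is the composition $\iota\circ\tau^B_m\circ\cdots\circ\tau^B_1$, where $\iota$ is the increasing enumeration of $sB$. Define
\[
q_s=z_\iota+z_{\tau^B_m}+\cdots+z_{\tau^B_1}\quad\hbox{and}\quad p_s=q_s+w_B.
\]
We compute $q_s+w_A$ from the right, using Theorem~\ref{T:ult}(iii). By (a), each $\tau^B_j$ either is increasing on the current image of $A$ or closes the next gap of $A$. The patterns arising in the second case are
$\tau^A_1,\dots,\tau^A_l$, in this order. So $q_s+w_A=w_{sA}+\rho(s,A)$. Together with Theorem~\ref{T:ult}(ii), this gives
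\begin{equation}\label{E:ps}
p_s=w_{sB}+\rho(s,B)\quad\hbox{and}\quad p_s+w_A=w_{sA}+\rho(s,A).
\end{equation}
Points (ii) and (iii) follow from \eqref{E:ps} and Theorem~\ref{T:ult}(iii). Finally, by \eqref{E:ps} and \eqref{E:coc},
\[
p_s+p_t=p_s+w_{tB}+\rho(t,B)=w_{stB}+\rho(s,tB)+\rho(t,B)=p_{st}.\qedhere
\]
\end{proof}

\subsection{Orders from embeddings}\label{Su:nec}

Let ${\mathbb Z}[S^1]$ be the free abelian group with basis $S^1$. The semigroup $S$ acts on it faithfully by left multiplication.

\begin{proposition}\label{P:nec}
Let $S$ be a finite subsemigroup of $\bN$, and assume that there is $o\in\bN$ with $o+s=o$ for all $s\in S$. Then ${\mathbb Z}[S^1]$ has a linear group order preserved by each element of $S$.
\end{proposition}

\begin{proof} Identify $S^1$ with $S\cup\{0\}$, where $0$ is the integer zero. Each $u\in S$ contains all the sets $2^i\N$. Indeed, the sum of $k$ copies of $u$ is idempotent for some $k$, so this sum has residue $0$ modulo $k2^i$,
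and hence $u$ has residue $0$ modulo $2^i$. Thus, for fixed $i$, the pairwise distinct ultrafilters $2^i+u$, with $u\in S^1$, all contain the set of odd multiples of $2^i$. These sets are disjoint for different $i$.
Let $(u_i)$ list each element of $S^1$ infinitely often. It follows that there is $\chi\colon\N\to\{0,1\}$ whose continuous extension to $\bN$ satisfies
\[
\chi(2^i+u)=1\Longleftrightarrow u=u_i,\;\hbox{ for all }i\hbox{ and all }u\in S^1.
\]

For $c\in{\mathbb Z}[S^1]$ with coefficients $c_u$, and for $m\in\N$, put
\[
F_c(m)=\sum_{u\in S^1}c_u\,\chi(m+u).
\]
Then $F_c(2^i)=c_{u_i}$. So, if $c\not=0$, then $F_c$ is non-zero infinitely often, and we can let $\epsilon_c(n)\in\{-1,1\}$ be the sign of the first non-zero term of $F_c(n),F_c(n+1),\dots$.
For each $n$, the condition $\epsilon_c(n)=1$ defines the positive cone of a linear group order on ${\mathbb Z}[S^1]$. Therefore, so does the condition $o\hbox{-}\lim_n\epsilon_c(n)=1$.

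Let $s\in S$, and assume that $sc\not=0$. For each $m$, we have
\[
F_{sc}(m)=\sum_uc_u\,\chi(m+s+u)=s\hbox{-}\lim_jF_c(m+j).
\]
The sign $\epsilon_{sc}(n)$ is determined by finitely many values of $F_{sc}$, so $\epsilon_{sc}(n)=s\hbox{-}\lim_j\epsilon_c(n+j)$. Hence,
\[
o\hbox{-}\lim_n\epsilon_{sc}(n)=(o+s)\hbox{-}\lim_n\epsilon_c(n)=o\hbox{-}\lim_n\epsilon_c(n).
\]
Thus, $c>0$ implies $sc\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (i), and let $o$ be an idempotent in the minimal left ideal of $S$. For $s\in S$, the set $Sos$ is a minimal left ideal, so it is equal to $So$. Hence, $os=oso$ lies in the finite group $oSo$.
By Zelenyuk's theorem \cite{Z1}, finite subgroups of $\bN$ are trivial, so $os=o$. Now Proposition~\ref{P:nec} gives (ii), and Lemma~\ref{L:arch}, applied to the subset $S^1$ of ${\mathbb Z}[S^1]$, gives (iii).

By Proposition~\ref{P:emb}, (iii) implies (i). It remains to show that (ii) implies that $S\times R$ embeds, since (i) is the case of trivial $R$.

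Let $S$ act faithfully on an ordered group $V$ as in (ii). Write $R=[k]\times[l]$, with $(i,j)(i',j')=(i,j')$. Let $S'=S\times[k]$, with $(s,i)(s',i')=(ss',i)$. The formula
\[
(s,i)(m,v,m')=(m,sv,im)
\]
defines a faithful action of $S'$ by order preserving endomorphisms on the lexicographic product ${\mathbb Z}\times V\times{\mathbb Z}$. Choose a finite $S'$-invariant subset $B$ of this group on which the action is faithful
and which contains the points $b_j=(j,0,0)$ for $j\in[l]$. Identify $B$ with $[n]$. By Lemma~\ref{L:arch} and Proposition~\ref{P:emb}, we get ultrafilters $p_s$ for $s\in S'$.

Let $\varphi_j\colon[n+1]\to[n]$ be the identity on $[n]$ and send $n+1$ to $b_j$. Put $p_{s,j}=p_s+z_{\varphi_j}$. By Proposition~\ref{P:emb}, we have $p_{s,j}+p_{t,j'}=p_{st,j'}$, and
\[
p_{s,j}+w_{\{a\}}=w_{\{sa\}}\hbox{ for }a\in B,\qquad p_{s,j}+w_{\{n+1\}}=w_{\{sb_j\}}.
\]
The first of these formulas shows that $p_{s,j}$ determines $s$. The second one shows that it determines $j$, which is the first coordinate of $sb_j$. So $(s,j)\mapsto p_{s,j}$ is an embedding of $S\times R$.
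\end{proof}

\subsection{Examples and a Ramsey theorem}

{\bf 1. Free nilpotent semigroups.} Fix a finite alphabet and $m\in\N$. Let $S$ consist of a zero and of the non-empty words of length at most $m$, with all longer concatenations set equal to the zero.

\smallskip
\noindent{\em The semigroup $S$ embeds in $\bN$, and so does its product with each finite rectangular band. The same holds with commutative monomials in place of words.}
\smallskip

Let $V$ be the free abelian group on the words of length at most $m$, including the empty word. Order the words by length and then lexicographically. Declare an element of $V$ positive if its first non-zero coefficient is positive.
Let $S$ act by left multiplication, with words longer than $m$ sent to $0$. This action is faithful. Each letter annihilates a final segment of the basis and is increasing on the rest, so the action preserves the order.
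The argument for monomials is the same. One letter gives the cyclic semigroups of period one, and $m=1$ gives the null semigroups.

{\bf 2. A forbidden commutative semigroup.} Let $S=\{a,b,c,d,o\}$, where $aa=bb=c$, $ab=ba=d$, and all other products are equal to $o$.

\smallskip
\noindent{\em The commutative nilpotent semigroup $S$ does not embed in $\bN$.}
\smallskip

In ${\mathbb Z}[S^1]$, we have $a(a-b)=c-d$ and $b(a-b)=d-c$. These two elements cannot both have the sign of $a-b$, so the conclusion of Proposition~\ref{P:nec} fails.

{\bf 3. Bands.} A {\bf band} is a semigroup consisting of idempotents. An element $o$ is a {\bf left zero} if $os=o$ for all $s$.

\smallskip
\noindent{\em A finite band with a left zero embeds in $\bN$ if and only if its principal left ideals are linearly ordered by inclusion.}
\smallskip

Such a band has exactly one minimal left ideal, since each left ideal contains the left zero. Let $K_s$ be the kernel of the action of $s$ on ${\mathbb Z}[S^1]$. Since $t-1\in K_t$, we have $K_t\subseteq K_s$ precisely when $st=s$.
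So the principal left ideals form a chain precisely when the kernels do. If $S$ embeds, then the kernels are convex subgroups for the order from Proposition~\ref{P:nec}, so they form a chain.
Conversely, if they form a chain, then its successive quotients are torsion free, and there is a lexicographic order on ${\mathbb Z}[S^1]$ making all the kernels convex. Since $sv-v\in K_s$, each $v\not\in K_s$ has the same sign as $sv$.
So $S$ is order representable.

This criterion applies, in particular, to all finite left regular bands, that is, bands satisfying $sts=st$. In such a band, the product of all the elements is a left zero.

{\bf 4. Finite sums.} An embedding into $\bN$ gives a partition theorem by the argument of Galvin and Glazer; see \cite[Chapter 5]{HS}. A general form of this passage, from homomorphisms to colorings controlled by a semigroup,
is due to Solecki \cite[Theorem 3.1]{So}. We include the short proof for our case.

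\begin{corollary}
Let $S$ be finite and order representable. There is a function $\lambda\colon\N\to S$ with the following property. For each finite coloring of $\N$, there are $x_n^s\in\N$, for $n\in\N$ and $s\in S$, such that,
for all $n_1<\cdots<n_k$ and $s_1,\dots,s_k\in S$,
\[
\lambda(x_{n_1}^{s_1}+\cdots+x_{n_k}^{s_k})=s_1\cdots s_k,
\]
and the color of $x_{n_1}^{s_1}+\cdots+x_{n_k}^{s_k}$ depends only on the element $s_1\cdots s_k$ of $S$.
\end{corollary}

\begin{proof} By Lemma~\ref{L:arch} and Proposition~\ref{P:emb}, there is an embedding $s\mapsto p_s$. Choose $\lambda$ with $\lambda^{-1}(s)\in p_s$ for all $s$. Given a coloring, let $E_s\in p_s$ be a monochromatic subset of $\lambda^{-1}(s)$, and put
\[
E_s^*=\{x\in E_s\colon -x+E_{st}\in p_t\hbox{ for all }t\in S\}.
\]
Since $s\mapsto p_s$ is a homomorphism, we have $E_s^*\in p_s$, and $-x+E^*_{st}\in p_t$ for all $x\in E^*_s$ and $t\in S$. Recursively, choose $x^t_n$ in $E_t^*$ and in all the sets $-x+E^*_{st}$, where $x$ ranges over the finitely many sums
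with indices smaller than $n$ and $s$ is the corresponding product. Then each sum $x_{n_1}^{s_1}+\cdots+x_{n_k}^{s_k}$ lies in $E^*_{s_1\cdots s_k}$.
\end{proof}

\end{document}
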